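\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\K}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Ab}{\bar A}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Kill}{Kill}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
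\title{The third cohomology of current algebras\\ and an obstruction in higher degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the third cohomology of $\fg=A\otimes\fk$ with trivial coefficients, where $A$ is any unital commutative algebra and $\fk$ any Lie algebra over a field of characteristic zero. The third homology is a direct sum of $33$ explicit tensor products, each with one factor depending only on $A$ and one only on $\fk$. This extends the theorem of Neeb and Wagemann on the second cohomology. We also prove that no formula of this kind exists in any degree $n\ge5$, even for finite-dimensional local $A$ and two-step nilpotent $\fk$. Degree four remains open.

\medskip
AMS-Class: 17B56, 17B65, 16G20
\end{abstract}

\section*{Introduction}

Fix a field $\K$ of characteristic zero, a unital commutative associative $\K$-algebra $A$ and a $\K$-Lie algebra $\fk$. The \emph{current algebra} $\fg=A\otimes\fk$ has the bracket $[ax,by]=ab[x,y]$, where $ax$ stands for $a\otimes x$. For a trivial module $\fz$ we have $H^n(\fg,\fz)\cong\Lin(H_n(\fg),\fz)$. It is therefore enough to study the homology of the complex $\Lambda(\fg)$ with
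$$\partial(\xi_1\wedge\dots\wedge\xi_n)=\sum_{i<j}(-1)^{i+j+1}[\xi_i,\xi_j]\wedge\xi_1\wedge\dots\widehat{\xi_i}\dots\widehat{\xi_j}\dots\wedge\xi_n .$$

The case $n=2$ was settled by Neeb and Wagemann \cite[Theorems 3.1, 4.2]{NW}. Put $\Ab=A/\K1$ and $\Kill(\fk)=(S^2\fk)_\fk$, and let $\eta\colon(\Lambda^3\fk)_\fk\to\Kill(\fk)$ and $\gamma\colon H_3(\fk)\to\Kill(\fk)$ be the Koszul maps, induced by
$$\hat\eta(x\wedge y\wedge z)=\sum_\cyc[x,y]\vee z .$$
In homological form, their result reads
\begin{equation}\label{eq:H2}
\begin{split}
H_2(\fg)\cong{}&\big(A\otimes H_2(\fk)\big)\oplus\big(S^2\Ab\otimes\Lambda^2(\fk/\fk')\big)\oplus\big(\Lambda^2A\otimes\coker\eta\big)\\
&\oplus\big(\Omega^1(A)\otimes(\im\eta/\im\gamma)\big)\oplus\big(HC_1(A)\otimes\im\gamma\big).
\end{split}
\end{equation}
We say that there is a \emph{K\"unneth formula in degree $n$} if one can assign finitely many vector spaces $F_i(A)$ to each $A$, and $G_i(\fk)$ to each $\fk$, such that
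$$H_n(A\otimes\fk)\cong\bigoplus_{i=1}^N F_i(A)\otimes G_i(\fk)\qquad\text{for all $A$ and $\fk$.}$$
The natural question after (\ref{eq:H2}) is whether every degree has such a formula. We answer it for all $n\neq4$. Our results are as follows.

(a) In all degrees, $H_n(\fg)$ is the homology of a reduced complex whose terms are tensor products of Schur functors of $A$ or $\Ab$ with homology spaces attached to $\fk$ (Theorem~\ref{thm:red}).

(b) There is an explicit K\"unneth formula in degree $3$, with no hypothesis on $A$ or $\fk$. This is our main result, Theorem~\ref{thm:main}. Ten of its summands resemble those of (\ref{eq:H2}). The remaining $23$ are indexed by intervals in a chain of seven spaces attached to $\fk$. They play the role of the coupled cocycles of \cite{NW}.

(c) There is no K\"unneth formula in any degree $n\ge5$ (Theorem~\ref{thm:no}). We construct families $A_s$ and $\fk_t$, of dimensions $30$ and $37$, for which $\dim H_5(A_s\otimes\fk_t)$ jumps when two cross-ratios $s$ and $t$ coincide.

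We have not been able to decide the case $n=4$ (Problem~\ref{prob}).

Before \cite{NW}, the space $H_2(\fg)$ was studied by Kassel and Loday \cite{KL} for simple $\fk$, and by Haddi \cite{Ha} and Zusmanovich \cite{Zu94} in general. Cornulier \cite{Co} recast the results of \cite{NW} in terms of $\gamma$ and showed that they correct the formula of \cite{Zu94}. In degree $3$, Cathelineau \cite{Ca} treated split simple $\fk$. For general $\fk$, Zusmanovich \cite[\S4]{Zu05} sketched a spectral sequence built from Young symmetrizers. We know of no earlier determination of $H_3(\fg)$ for general $\fk$, and of no earlier proof that a K\"unneth formula fails in some degree.

Like \cite{Zu05}, we start from the Cauchy decomposition of $\Lambda(\fg)$. We refine it by the representation theory of the category of finite sets, due to Wiltshire-Gordon \cite{WG} and Powell \cite{Po}. Section~\ref{sec1} is a dual form of a part of that theory, included with proofs and with the explicit maps we need. That degree $3$ should be tractable is suggested by Ringel's theorem \cite{Ri} that the monoid of self-maps of four points has finite representation type. For five points this fails \cite{Pu}. We use neither fact. The moves on words in Section~\ref{sec5} are those of Wilson's graph puzzles \cite{Wi} and of the friends-and-strangers graphs of \cite{DK}.

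\subsection*{Notation}

We write $\fk'=[\fk,\fk]$, and $V_\fk$ for the coinvariants of a $\fk$-module $V$. The universal derivation is $d_A\colon A\to\Omega^1(A)$, and $HC_1(A)=\Omega^1(A)/d_A(A)$. The symmetric product is $\vee$, and $a^{(r)}=a\vee\dots\vee a$, whereas $a^r$ is a power in $A$.

For a partition $\lambda$ we denote its size by $|\lambda|$, its number of rows by $\ell(\lambda)$, its transpose by $\lambda'$ and its Schur functor by $S_\lambda$. We call $\lambda$ \emph{regular} if it has at least two columns. We realize $S_{r1}V$ as $(S^rV\otimes V)/S^{r+1}V$ and write $[q|b]$ for the class of $q\otimes b$. The space $S_{22}V$ is spanned by the elements $(a\wedge b)^{(2)}$.

\section{Natural maps between Schur functors of $A$}\label{sec1}

We regard the spaces
$$P_\lambda=S_\lambda\Ab\quad(\lambda\text{ regular}),\qquad P_{(1^p)}=\Lambda^pA\quad(p\ge1)$$
as functors of the algebra $A$, and write $\Nat$ for natural transformations between such functors.

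\begin{lemma}[{cf.\ \cite[\S5]{Po}}]\label{lem:split}
For regular $\lambda$, the quotient map $S_\lambda A\to S_\lambda\Ab$ has a natural section. For every $\lambda\ne\emptyset$, the functor $S_\lambda A$ is the direct sum of the $P_\mu$, taken over all regular $\mu$ for which $\lambda/\mu$ is a horizontal strip, together with $\Lambda^{\ell(\lambda)}A$ if $\lambda$ is a hook.
\end{lemma}

\begin{proof}
Let $p=|\lambda|$, and let $J^r\subseteq A^{\otimes p}$ be spanned by the tensors with at least $r$ factors $1$. By Pieri's rule, the $r$-th quotient of the induced filtration of $S_\lambda A$ is the sum of those $S_\mu\Ab$ for which $\lambda/\mu$ is a horizontal strip of size $r$.

Let $e_{ij}$ be the operator on $A^{\otimes p}$ that replaces $a_j$ by $a_ia_j$ and $a_i$ by $1$, and put $D=\sum_{i\ne j}e_{ij}$. Then $D$ commutes with the symmetric group, has image in $J^1$ and preserves each $J^r$. On a tensor whose last $r$ factors are $1$, it acts modulo $J^{r+1}$ as
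$$r(p-1)+\sum_{i\le p-r<j}(i\,j).$$
The sum of all transpositions acts on a simple module by the sum of the contents of its diagram. Hence $D$ acts on the quotient $S_\mu\Ab$ of $S_\lambda A$ by the scalar
$$r(p-1)-\binom r2+\sum_{k=1}^rc_k=\sum_{k=1}^r(c_k+p-k),$$
where $c_k$ is the content of the $k$-th box of $\lambda/\mu$ from the left. Since $c_k\ge k-\ell(\lambda)$, this scalar is positive if $\lambda$ is regular and $r\geq1$. So $D$ is then invertible on the kernel of $S_\lambda A\to S_\lambda\Ab$, and $\ker D$ is a natural complement to that kernel.

Inserting factors $1$ gives natural maps $S_\mu A\to S_\lambda A$. Composed with the sections, they lift all quotients $S_\mu\Ab$ with $\mu$ regular. Other $\mu$ occur only if $\lambda$ is a hook, and then they are $(1^\ell)$ and $(1^{\ell-1})$ with $\ell=\ell(\lambda)$. The insertion map $\Lambda^\ell A\to S_\lambda A$ lifts both of these. Indeed, the filtration quotients of $\Lambda^\ell A$ are $\Lambda^\ell\Ab$ and $1\wedge\Lambda^{\ell-1}\Ab$, and the image of $1\wedge a_2\wedge\dots\wedge a_\ell$ is a highest weight vector.
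\end{proof}

We shall need the following natural maps:
\begin{align*}
T_0&\colon S^3\Ab\to\Lambda^2A,& a^{(3)}&\mapsto 3a^2\wedge a-a^3\wedge1,\\
\nu&\colon S_{22}\Ab\to S^3\Ab,&(a\wedge b)^{(2)}&\mapsto a^2\vee b\vee b-2\,ab\vee a\vee b+b^2\vee a\vee a,\\
\sigma_3&\colon S_{31}\Ab\to\Lambda^3A,&[a^{(3)}|b]&\mapsto a^2\wedge a\wedge b+\tfrac12(a^3\wedge b-a^2b\wedge a+ab\wedge a^2)\wedge1,\\
\sigma_5&\colon S_{31}\Ab\to S_{21}\Ab,&[a^{(3)}|b]&\mapsto3[a\vee a|ab]-4[a\vee a^2|b]-5[a\vee b|a^2],\\
\rho_5&\colon S^4\Ab\to S_{21}\Ab,&a^{(4)}&\mapsto[a\vee a|a^2],\\
\rho_7&\colon S^4\Ab\to S^2\Ab,&a^{(4)}&\mapsto4a^3\vee a-3a^2\vee a^2.
\end{align*}
They are well defined because each right-hand side is invariant under $a\mapsto a+1$, $b\mapsto b+1$ and $b\mapsto b+a$. The indices $3,5,7$ will be explained in Section~\ref{sec3}. We write $T_0(A)=\im T_0$. By \cite[Lemma 1.1]{NW}, the map $a\wedge b\mapsto a\,d_Ab-b\,d_Aa$ induces isomorphisms
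\begin{equation}\label{eq:omega}
\Lambda^2A/T_0(A)\cong\Omega^1(A),\qquad \Lambda^2A/(T_0(A)+A\wedge1)\cong HC_1(A).
\end{equation}

\begin{lemma}\label{lem:nat}
Let $|\lambda|\le4$, $|\mu|\le3$ and $\lambda\ne\mu$. Then $\Nat(P_\lambda,P_\mu)$ vanishes except in nine cases, in which it is spanned by one of the maps
$$\wedge1\colon A\to\Lambda^2A,\quad\wedge1\colon\Lambda^2A\to\Lambda^3A,\quad T_0,\quad T_0\wedge1,\quad\nu,\quad\sigma_3,\quad\sigma_5,\quad\rho_5,\quad\rho_7 .$$
\end{lemma}

\begin{proof}
Let $F$ be a direct summand of a tensor power of $A$. Evaluation on $t_1\otimes\dots\otimes t_p$ identifies $\Nat(A^{\otimes p},F)$ with the multilinear part $F(p)$ of $F(\K[t_1,\dots,t_p])$. For $|\lambda|=p$, the dimension of $\Nat(S_\lambda A,F)$ is therefore the multiplicity in $F(p)$ of the simple module $[\lambda]$ of the symmetric group.

For $F=\Ab^{\otimes q}$, a basis of $F(p)$ is given by the surjections from $p$ points to $q$ points. Together with the filtration of $\Lambda^qA$ by $\Lambda^q\Ab$ and $\Lambda^{q-1}\Ab$, this gives the following modules $F(p)$.
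$$\begin{array}{c|c|c|c|c}
F&p=1&p=2&p=3&p=4\\\hline
A&[1]&[2]&[3]&[4]\\
\Lambda^2A&[1]&[2]+[11]&2[3]+[21]&2[4]+2[31]\\
\Lambda^3A&0&[11]&[3]+[21]+[111]&[4]+3[31]+[211]\\
S^2\Ab&0&[2]&[3]+[21]&2[4]+[31]+[22]\\
S^3\Ab&0&0&[3]&[4]+[31]+[22]\\
S_{21}\Ab&0&0&[21]&[4]+2[31]+[22]+[211]
\end{array}$$
Lemma~\ref{lem:split} now yields $\dim\Nat(P_\lambda,F)$ recursively. For instance,
$$S_{31}A=P_{31}\oplus P_3\oplus P_{21}\oplus P_2\oplus P_{11}$$
gives $\dim\Nat(P_{31},\Lambda^3A)=3-1-0-0-1=1$. The recursion gives the value $1$ for $\lambda=\mu$ and in the nine listed cases, and $0$ otherwise. The listed maps are non-zero for $A=\K[a,b]$.
\end{proof}

\section{A decomposition of $\Lambda(\fg)$}\label{sec2}

We use the Cauchy decomposition $\Lambda^p\fg=\bigoplus_{|\lambda|=p}S_\lambda A\otimes S_{\lambda'}\fk$ and identify $\fk$ with $1\otimes\fk$. For $\xi\in\Lambda^p\fg$ and $\omega\in\Lambda(\fk)$ we have
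\begin{equation}\label{eq:leib}
\partial(\xi\wedge\omega)=\partial\xi\wedge\omega+\partial_\fk(\xi\otimes\omega).
\end{equation}
Here $\partial_\fk$ is, up to sign, the Chevalley--Eilenberg differential of $\fk$ with coefficients in $\Lambda^p\fg$, and we read $\otimes$ as $\wedge$ in the result. We keep these signs throughout.

For each $\lambda$ let $\tilde C^\lambda$ be the Chevalley--Eilenberg complex of the $\fk$-module $S_{\lambda'}\fk$, graded by
$$\tilde C^\lambda_n=S_{\lambda'}\fk\otimes\Lambda^{n-|\lambda|}\fk .$$
For regular $\lambda$ we put $C^\lambda=\tilde C^\lambda$. For the columns we abbreviate $\tilde C^{(1^p)}$ to $\tilde C^{\langle p\rangle}$ and define
\begin{align*}
\delta&\colon\tilde C^{\langle p+1\rangle}\to\tilde C^{\langle p\rangle},& x^{(p+1)}\otimes\omega&\mapsto x^{(p)}\otimes x\wedge\omega,\\
j_p&\colon\Lambda^pA\otimes\tilde C^{\langle p\rangle}\to\Lambda(\fg),& a_1\wedge\dots\wedge a_p\otimes x^{(p)}\otimes\omega&\mapsto a_1x\wedge\dots\wedge a_px\wedge\omega .
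\end{align*}
Since $[ax,bx]=0$, formula (\ref{eq:leib}) shows that $j_p$ is a chain map. Clearly
\begin{equation}\label{eq:j}
j_p(\alpha\otimes\delta\zeta)=j_{p+1}(\alpha\wedge1\otimes\zeta).
\end{equation}
Taking $1,a_1,\dots,a_p$ linearly independent, we see from this that $\delta$ is a chain map.

Put $C^{(1^p)}=C^{\langle p\rangle}=\tilde C^{\langle p\rangle}/\im\delta$. Up to scalars, $\delta$ is the polynomial de Rham differential. The Poincar\'e lemma thus gives exact sequences of complexes
\begin{equation}\label{eq:ses}
0\to C^{\langle p+1\rangle}\xrightarrow{\ \delta\ }\tilde C^{\langle p\rangle}\to C^{\langle p\rangle}\to0 .
\end{equation}
We denote the connecting maps by $\gamma_p\colon H_n(C^{\langle p\rangle})\to H_{n-1}(C^{\langle p+1\rangle})$.

These complexes are known from the cyclic homology of enveloping algebras \cite{Ka} and, for $p=2$, from \cite{Pi}. We have $H_n(C^{\langle1\rangle})=H_n(\fk)$ for $n\ge1$, and $H_p(C^{\langle p\rangle})=(S^p\fk)_\fk$. For $n=3$, the map $\gamma_1$ is a non-zero multiple of $\gamma$, as one sees from $\partial(ax\wedge y\wedge z)$.

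We choose graded linear sections $s\colon C^{\langle p\rangle}\to\tilde C^{\langle p\rangle}$ and define $\varepsilon\colon C^{\langle p\rangle}_n\to C^{\langle p+1\rangle}_{n-1}$ by $\partial s-s\partial=\delta\varepsilon$. Thus $\varepsilon$ induces $\gamma_p$.

\begin{proposition}\label{prop:dec}
For $n\ge1$ there is a decomposition, natural in $A$,
$$\Lambda^n\fg=\bigoplus_{1\le|\lambda|\le n}P_\lambda\otimes C^\lambda_n ,$$
in which the diagonal components of $\partial$ are $\id\otimes\partial$. The other components starting from a regular $\lambda$ end in columns or in regular $\mu$ with $|\mu|<|\lambda|$. The only other component starting from $(1^p)$ is $(\wedge1)\otimes\varepsilon$, which ends in $(1^{p+1})$.
\end{proposition}

\begin{proof}
For regular $\lambda$ we embed $P_\lambda\otimes S_{\lambda'}\fk$ in $\Lambda^{|\lambda|}\fg$ by Lemma~\ref{lem:split} and multiply by $\Lambda(\fk)$. For the columns we use $j_p\circ(\id\otimes s)$. By (\ref{eq:j}), the images of the latter maps span the subcomplex $\cH=\sum_{p\ge1}\im j_p$.

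Choose a linear complement $\fm$ of $\K1$ in $A$. Then
$$\Lambda(\fg)=\bigoplus_\lambda S_\lambda\fm\otimes S_{\lambda'}\fk\otimes\Lambda(\fk).$$
By (\ref{eq:j}), the terms in which $\lambda$ is empty or a column add up to $\cH$ in positive degrees. For regular $\lambda$, our summand agrees with the term $\lambda$ of this sum modulo terms with fewer factors from $\fm\otimes\fk$. Hence $\Lambda^n\fg$ is the direct sum of $\cH_n$ and the regular summands.

It remains to see that $\bigoplus_p\Lambda^pA\otimes C_n^{\langle p\rangle}\to\cH_n$ is injective. This concerns only the vector spaces $\fm$ and $\fk$, which we may assume to be finite-dimensional. Both sides then have the same dimension, because $\Lambda^pA\cong\Lambda^p\fm\oplus\Lambda^{p-1}\fm$ and $\tilde C^{\langle p\rangle}_n\cong C^{\langle p\rangle}_n\oplus C^{\langle p+1\rangle}_n$, where $C_n^{\langle0\rangle}=0$.

The statements on $\partial$ follow from (\ref{eq:leib}) and (\ref{eq:j}).
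\end{proof}

\begin{theorem}[The reduced complex]\label{thm:red}
In positive degrees, $\Lambda(\fg)$ is homotopy equivalent, naturally in $A$, to a complex $M$ with
$$M_n=\bigoplus_{\substack{\lambda\ \mathrm{regular}\\|\lambda|\le n}}S_\lambda\Ab\otimes H_{n-|\lambda|}(\fk,S_{\lambda'}\fk)\ \oplus\ \bigoplus_{p=1}^n\Lambda^pA\otimes H_n(C^{\langle p\rangle}).$$
The component of its differential from $\lambda$ to $\mu$ is a finite sum of maps $\varphi\otimes\psi$, where $\varphi\in\Nat(P_\lambda,P_\mu)$ and $\psi$ is independent of $A$. It vanishes for $\lambda=\mu$, and it equals $(\wedge1)\otimes\gamma_p$ for $\lambda=(1^p)$ and $\mu=(1^{p+1})$.
\end{theorem}

\begin{proof}
For each $\lambda$ choose chain maps $i\colon H(C^\lambda)\to C^\lambda$ and $\pi\colon C^\lambda\to H(C^\lambda)$ inducing the identity in homology, and a homotopy $h$ with $\id-i\pi=\partial h+h\partial$. Tensor these maps with $\id_{P_\lambda}$.

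Let $\partial'$ be the off-diagonal part of $\partial$. By Proposition~\ref{prop:dec} it is strictly triangular, so $h\partial'$ is nilpotent in each degree. The homological perturbation lemma (see \cite{Cr}) then says that $\Lambda(\fg)$ is homotopy equivalent to $M$ with the differential
\begin{equation}\label{eq:hpl}
\sum_{r\ge0}\pi\,\partial'(-h\partial')^r\,i .
\end{equation}
The equivalence is given by similar finite sums, so everything is natural in $A$. Since $\Nat(P_\lambda,P_\mu)$ is finite-dimensional, each component has the asserted form. The last sentence follows from (\ref{eq:hpl}) and Proposition~\ref{prop:dec}.
\end{proof}

\section{The structure of the third homology space}\label{sec3}

We first list the data attached to $\fk$.

Put $W=(\Lambda^3\fk)_\fk$, and let $W_0\subseteq W$ be the image of $\fk'\wedge\fk\wedge\fk$. The module map $\hat\eta$ induces $\eta\colon W\to\Kill(\fk)$ and
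$$\eta_1\colon H_1(\fk,\Lambda^3\fk)\to H_1(\fk,S^2\fk).$$
The map $x^{(3)}\mapsto x^{(2)}\otimes x$ induces $\delta_*\colon(S^3\fk)_\fk\to H_1(\fk,S^2\fk)$. We put
$$E=\coker\delta_*=H_3(C^{\langle2\rangle}),\qquad E_1=\gamma_1(H_4(\fk)),$$
and we let $E_2$ be the image of $\im\eta_1$ in $E$.

Next we define a chain of linear maps
\begin{equation}\label{eq:zigzag}
X_1\to X_2\to X_3\leftarrow X_4\to X_5\leftarrow X_6\to X_7 .
\end{equation}
Five of its terms are
\begin{gather*}
X_1=\ker\delta_*,\qquad X_2=\delta_*^{-1}(\im\eta_1),\qquad X_3=(S^3\fk)_\fk,\\
X_5=(S_{21}\fk)_\fk,\qquad X_7=H_1(\fk,\Lambda^2\fk).
\end{gather*}
The subspace $X_4\subseteq X_3\oplus X_5=(S^2\fk\otimes\fk)_\fk$ is the image of $S^2\fk\otimes\fk'$. To define $X_6$, consider
\begin{align*}
\alpha&\colon\Lambda^4\fk\to\fk\otimes\Lambda^2\fk,& x_1\wedge\dots\wedge x_4&\mapsto\sum_{i<j}(-1)^{i+j+1}[x_i,x_j]\otimes x_k\wedge x_l,\\
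\theta&\colon\fk\otimes\Lambda^2\fk\to S_{21}\fk,& w\otimes u\wedge v&\mapsto[w\vee u|v]-[w\vee v|u],
\end{align*}
where $k<l$ are the two remaining indices. By the Jacobi identity, the values of $\alpha$ are $1$-cycles with coefficients in $\Lambda^2\fk$. We let $X_6\subseteq X_5\oplus X_7$ be the image of $(\theta\alpha,\alpha)$. The arrows in (\ref{eq:zigzag}) are the inclusions and projections.

With this notation,
\begin{equation}\label{eq:M3}
M_3=\big(A\otimes H_3(\fk)\big)\oplus\big(S^3\Ab\otimes W\big)\oplus\big(\Lambda^2A\otimes E\big)\oplus Y,
\end{equation}
where $Y=(\Lambda^3A\otimes X_3)\oplus(S_{21}\Ab\otimes X_5)\oplus(S^2\Ab\otimes X_7)$. Let $R\subseteq Y$ be spanned by
\begin{gather*}
(\Lambda^2A\wedge1)\otimes X_1,\qquad(T_0(A)\wedge1)\otimes X_2,\\
\sigma_3(q)\otimes\xi_3+\sigma_5(q)\otimes\xi_5\qquad\big(q\in S_{31}\Ab,\ (\xi_3,\xi_5)\in X_4\big),\\
\rho_5(q)\otimes\xi_5+\rho_7(q)\otimes\xi_7\qquad\big(q\in S^4\Ab,\ (\xi_5,\xi_7)\in X_6\big).
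\end{gather*}

\begin{lemma}\label{lem:diff}
For a suitable choice of the sections $s$, and after rescaling $X_3$ and $X_7$, the following holds.
\begin{description}
\item[(a)] The differential $M_3\to M_2$ has values in $\Lambda^2A\otimes\Kill(\fk)$. It is $(\wedge1)\otimes\gamma_1$ on the first summand of {\rm(\ref{eq:M3})}, $\frac13T_0\otimes\eta$ on the second, and zero on the others.
\item[(b)] The image of $M_4\to M_3$ is
$$(\im\nu\otimes W_0)\ \oplus\ \big((A\wedge1)\otimes E_1+T_0(A)\otimes E_2\big)\ \oplus\ R .$$
\end{description}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nat}, there are only nine components to consider, and each has the form $\varphi\otimes\psi$ with $\varphi$ from the list in that lemma. To find $\psi$ it suffices to read off the coefficient of one monomial of $\varphi$ for $A=\K[a,b]$.

{\bf The sources $A$ and $\Lambda^2A$.} These components are given by Theorem~\ref{thm:red}. In $M_3$ their images are $(A\wedge1)\otimes E_1$ and $(\Lambda^2A\wedge1)\otimes X_1$, because $\im\gamma_2=\ker\delta_*$ by (\ref{eq:ses}).

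{\bf The source $S^3\Ab$.} By Lemma~\ref{lem:nat}, $\partial$ maps $P_3\otimes\Lambda^3\fk$ into $\Lambda^2A\otimes S^2\fk$ by some $T_0\otimes\psi$. The element $ax\wedge ay\wedge az$ differs from the lift of $a^{(3)}\otimes x\wedge y\wedge z$ by terms in the summands $P_2$ and $A$ of $S^3A$. The boundaries of these terms contribute to $\Lambda^2A\otimes S^2\fk$ only inside $(A\wedge1)\otimes S^2\fk$. The coefficient of $a^2\wedge a$ in $\partial(ax\wedge ay\wedge az)$ is $\hat\eta(x\wedge y\wedge z)$. Hence $\psi=\frac13\hat\eta$, which proves (a).

By (\ref{eq:leib}), it follows that $\partial'=\frac13j_2\circ(T_0\otimes\hat\eta\otimes\id)$ on $P_3\otimes C^{(3)}$. Let $u\in C^{(3)}_4$ be a cycle and write
$$(\hat\eta\otimes\id)u=s\,c+\delta c'.$$
Then $c$ is a cycle, so $c=i\pi c+\partial hc$, and
$$(\hat\eta\otimes\id)u-\partial(s\,hc)=s\,i\pi c+\delta(c'-\varepsilon hc).$$
By (\ref{eq:hpl}), the differential of $M$ sends $q\otimes[u]$ to one third of
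$$T_0(q)\otimes e+(T_0(q)\wedge1)\otimes\xi,\qquad e=\pi c,\quad\xi=\pi(c'-\varepsilon hc).$$
The preceding identity says that $\eta_1[u]=[s\,ie]+\delta_*\xi$.

We may change $s$ on $i(E)$ by any linear map into $\delta(S^3\fk)$. So we can arrange that the splitting $e\mapsto[s\,ie]$ of $H_1(\fk,S^2\fk)\to E$ maps $E_2$ into $\im\eta_1$. The pairs $(e,\xi)$ then span $E_2\oplus X_2$ modulo $X_1$. Modulo $(\Lambda^2A\wedge1)\otimes X_1$, the image from this source is therefore
$$\big(T_0(A)\otimes E_2\big)\oplus\big((T_0(A)\wedge1)\otimes X_2\big).$$

{\bf The sources with $\lambda$ regular and $|\lambda|=4$.} Here only the term $r=0$ of (\ref{eq:hpl}) contributes. Indeed, any other term would involve $T_0\nu$, which lies in $\Nat(P_{22},\Lambda^2A)=0$.

We may also compute with any preimage in $S_\lambda A$ of an element of $P_\lambda$. By Lemmas~\ref{lem:split} and \ref{lem:nat}, the other summands of $S_\lambda A$ contribute to the regular targets only through diagonal components, which $\pi$ kills. To $\Lambda^3A$ they contribute only inside $\Lambda^2A\wedge1$.

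The components in $S^3\Ab$ and $S_{21}\Ab$ are read off in $\Lambda^3(\Ab\otimes\fk)$. There we normalize the Cauchy decomposition so that $au\wedge av\wedge bw$ has the component $[a\vee a|b]\otimes\theta(w\otimes u\wedge v)$. The maps $\psi$ found below are $\fk$-equivariant, so they factor through $(S_{\lambda'}\fk)_\fk$.

\smallskip
\emph{The case $\lambda=(2,2)$.} The component of $\partial(ax\wedge ay\wedge bx\wedge by)$ in $S^3\Ab\otimes\Lambda^3\fk$ is
$$\nu\big((a\wedge b)^{(2)}\big)\otimes[x,y]\wedge x\wedge y .$$
The classes $[x,y]\wedge x\wedge y$ span $W_0$. To see this, consider the map
$$\Lambda^2\fk\otimes\Lambda^2\fk\to W,\qquad x\wedge y\otimes z\wedge w\mapsto[x,y]\wedge z\wedge w,$$
whose image is $W_0$. By the definition of coinvariants it kills the subspace $\fk\otimes\Lambda^3\fk\cong S_{211}\fk\oplus\Lambda^4\fk$. The complement $S_{22}\fk$ of this subspace is spanned by the tensors $x\wedge y\otimes x\wedge y$.

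\smallskip
\emph{The case $\lambda=(3,1)$.} We have
\begin{align*}
\partial(ax\wedge ay\wedge az\wedge bx)={}&a^2[x,y]\wedge az\wedge bx-a^2[x,z]\wedge ay\wedge bx+a^2[y,z]\wedge ax\wedge bx\\
&+ax\wedge az\wedge ab[x,y]-ax\wedge ay\wedge ab[x,z].
\end{align*}
Let $t=(t_3,t_5)$ be the class of $x\vee x\otimes[y,z]$ in $(S^2\fk\otimes\fk)_\fk$. These classes span $X_4$. Letting $y$ act on $x\vee x\otimes z$, $z$ on $x\vee x\otimes y$, and $x$ on $x\vee z\otimes y$, we find
$$x\vee[x,y]\otimes z=-\,x\vee[x,z]\otimes y=x\vee z\otimes[x,y]=\tfrac12t .$$
Hence the coefficient of $a^2\wedge a\wedge b$ in the boundary is $2t_3$.

In $X_5$, the relation $\sum_\cyc[u\vee v|w]=0$ gives $[[x,y]\vee z|x]=-t_5$. Therefore $\theta([x,y]\otimes x\wedge z)=\frac32t_5$. Since $t$ is alternating in $y$ and $z$, the coefficient of $[a\vee a|ab]$ in the boundary is $3t_5$. The two components are thus $2\sigma_3\otimes t_3$ and $\sigma_5\otimes t_5$.

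\smallskip
\emph{The case $\lambda=(4)$.} The projection of $\Lambda^3\fg$ onto $P_2\otimes C^{(2)}_3\cong S^2\Ab\otimes\fk\otimes\Lambda^2\fk$ is
$$ax\wedge by\wedge cz\mapsto\tfrac12\sum_\cyc(ab\vee c)\otimes(x\otimes y\wedge z+y\otimes z\wedge x-z\otimes x\wedge y).$$
Indeed, this map is natural in $A$, so it kills all other summands by Lemma~\ref{lem:nat}, and it sends $ax\wedge by\wedge z$ to $a\vee b\otimes z\otimes x\wedge y$.

In the image of $a^2u\wedge ay\wedge az$, the coefficient of $a^3\vee a$ is $u\otimes y\wedge z$. Consequently the coefficients of $[a\vee a|a^2]$ and $a^3\vee a$ in $\partial(ax_1\wedge\dots\wedge ax_4)$ are given by $\theta\alpha$ and $\alpha$. The two components are $\rho_5\otimes\theta\alpha$ and $\frac14\rho_7\otimes\alpha$.

\smallskip
Rescaling $X_3$ and $X_7$ removes the factors $2$ and $\frac14$, and (b) follows.
\end{proof}

Any diagram of the shape (\ref{eq:zigzag}), of arbitrary dimension, is a direct sum of \emph{interval diagrams} (Gabriel \cite{Ga}; see \cite{RT} for infinite dimensions). The diagram of an interval $I\subseteq\{1,\dots,7\}$ has $\K$ at the vertices of $I$, zero elsewhere, and identity maps inside $I$. Let $G_I(\fk)$ be a vector space whose dimension is the multiplicity of $I$ in (\ref{eq:zigzag}).

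To the vertices $3,5,7$ we attach the spaces
$$\Lambda^3A,\qquad S_{21}\Ab,\qquad S^2\Ab,$$
and to the vertices $1,2,4,6$ the relations
$$\Lambda^2A\wedge1,\qquad T_0(A)\wedge1,\qquad\im(\sigma_3,\sigma_5),\qquad\im(\rho_5,\rho_7).$$
Let $F_I(A)$ be the sum of the spaces attached to vertices of $I$, modulo the relations attached to vertices of $I$. Components of relations at vertices outside $I$ are dropped. For example,
$$F_{[6,7]}(A)=S^2\Ab/\im\rho_7,\qquad F_{[3,5]}(A)=(\Lambda^3A\oplus S_{21}\Ab)/\im(\sigma_3,\sigma_5).$$
Exactly $23$ intervals meet $\{3,5,7\}$, and $F_I=0$ for the others.

\begin{theorem}[Description of the third homology]\label{thm:main}
Put $W_1=\ker\eta$ and $E_{12}=E_1\cap E_2$. For all $A$ and $\fk$ we have $H_3(A\otimes\fk)\cong N_1\oplus N_2\oplus N_3$, where
\begin{align*}
N_1={}&\big(A\otimes\ker\gamma\big)\oplus\big(\ker d_A\otimes\im\gamma\big)\\
&\oplus\big((\ker T_0/\im\nu)\otimes\eta(W_0)\big)\oplus\big(\ker T_0\otimes W/(W_0+W_1)\big)\\
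&\oplus\big(\coker\nu\otimes(W_0\cap W_1)\big)\oplus\big(S^3\Ab\otimes W_1/(W_0\cap W_1)\big),\\[1mm]
N_2={}&\big(HC_1(A)\otimes E_{12}\big)\oplus\big(\Omega^1(A)\otimes E_2/E_{12}\big)\\
&\oplus\big(\Lambda^2\Ab\otimes E_1/E_{12}\big)\oplus\big(\Lambda^2A\otimes E/(E_1+E_2)\big),\\[1mm]
N_3={}&\bigoplus_{I\cap\{3,5,7\}\ne\emptyset}F_I(A)\otimes G_I(\fk).
\end{align*}
Consequently $H^3(A\otimes\fk,\fz)\cong\Lin(N_1\oplus N_2\oplus N_3,\fz)$ for each trivial module $\fz$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:red} and Lemma~\ref{lem:diff}, $H_3(\fg)$ is the direct sum of three spaces.

The first is the kernel of
$$(\wedge1)\otimes\gamma_1+\tfrac13T_0\otimes\eta\colon\ \big(A\otimes H_3(\fk)\big)\oplus\big(S^3\Ab\otimes W\big)\to\Lambda^2A\otimes\Kill(\fk),$$
taken modulo $\im\nu\otimes W_0$. We project it to $A\otimes H_3(\fk)$. By (\ref{eq:omega}) and the inclusion $\im\gamma\subseteq\im\eta$, the image is $\ker(d_A\otimes\gamma)$. This gives the first two summands of $N_1$. The kernel of the projection is $\ker(T_0\otimes\eta)/(\im\nu\otimes W_0)$. Splitting $W$ into four subspaces adapted to $W_0$ and $W_1$, we obtain the other four summands.

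The second space is
$$(\Lambda^2A\otimes E)\big/\big((A\wedge1)\otimes E_1+T_0(A)\otimes E_2\big).$$
Splitting $E$ into four subspaces adapted to $E_1$ and $E_2$ and using (\ref{eq:omega}), we obtain $N_2$.

The third space is $Y/R$. Its construction commutes with direct sums of diagrams (\ref{eq:zigzag}), and for the diagram of an interval $I$ it yields $F_I(A)$. Hence $Y/R\cong N_3$.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:nat}, the differential $M_2\to M_1$ vanishes. Since $(\Lambda^2\fk)_\fk=\Lambda^2(\fk/\fk')$, part (a) of Lemma~\ref{lem:diff} and (\ref{eq:omega}) give back formula (\ref{eq:H2}).
\end{remark}

\section{Some examples}\label{sec4}

\begin{example}
Let $\fk$ be split simple. Whitehead's lemma gives $E=X_7=0$ and $X_1=X_3$. The maps $\gamma$ and $\eta$ are isomorphisms of one-dimensional spaces, and $W_0=W$. By \cite[Lemma 3.1]{BO}, we have $X_5=0$, while $X_3$ is one-dimensional for $\fsl_m$ with $m\ge3$ and zero otherwise. As $X_4=X_3$, we obtain
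$$H_3(A\otimes\fk)\cong\ker d_A\ \oplus\ \ker T_0/\im\nu\ \oplus\ \big(\Lambda^3\Ab/\spann\{a^2\wedge a\wedge b\}\big)\otimes X_3 .$$
This is the case treated by Cathelineau \cite{Ca}, and the last summand accounts for the special role of $\fsl_m$ there.
\end{example}

\begin{example}
Let $\fk$ be the three-dimensional Heisenberg algebra. A computation in each degree of its natural grading gives $\eta=0$, $W_0=W\cong\K$, $E_1=E_2=0$ and $\dim E=3$. The spaces $X_1,\dots,X_7$ have dimensions $0,0,4,0,2,0,4$. Hence
$$H_3(A\otimes\fk)\cong A\oplus\coker\nu\oplus(\Lambda^2A)^{\oplus3}\oplus(\Lambda^3A)^{\oplus4}\oplus(S_{21}\Ab)^{\oplus2}\oplus(S^2\Ab)^{\oplus4}.$$
For $A=\K^2$ and $A=\K^3$ this has dimension $10$ and $35$. These are the third Betti numbers of $\fk^2$ and $\fk^3$, as they must be.
\end{example}

\begin{example}
Long intervals do occur. For $\fk=\fsl_2\times\K$ we have $E=0$, and (\ref{eq:zigzag}) is the sum of the diagrams of $[3,3]$ and $[2,6]$. The first contributes $\Lambda^3A$. The second couples an invariant cubic form to an invariant form of mixed symmetry. It accounts for the summand $H_2(A\otimes\fsl_2)\otimes A\cong HC_1(A)\otimes A$ of $H_3(A\otimes\fk)$.
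\end{example}

\section{The higher homology spaces}\label{sec5}

We now construct the families announced in the introduction. Let $U$ be a vector space with basis $u_k,a_k,b_k$, and let $V$ be a vector space with basis $v_k,x_k,y_k$, where $1\le k\le4$. We call these basis vectors \emph{letters}. To the letters other than $u_k$ and $v_k$ we assign subsets $S(\cdot)$ of $\{1,2,3,4\}$, and for $s\in\K$ we fix four vectors $p_i(s)\in\K^2$:
$$\begin{array}{c|cccc}
i&1&2&3&4\\\hline
S(a_i)=S(x_i)&\{1,2\}&\{3,4\}&\{1,2\}&\{1,2,3\}\\
S(b_i)=S(y_i)&\{1,2\}&\{3,4\}&\{3,4\}&\emptyset\\
p_i(s)&(1,0)&(0,1)&(1,1)&(1,s)
\end{array}$$

Let $U'$ be the direct sum of $\K^2$ and the space with basis the $15$ symbols $cu_k$, where $c\in\{a_i,b_i\}$ and $k\in S(c)$. Put $\fm=U\oplus U'$ and $A_s=\K1\oplus\fm$. The multiplication is given by
$$a_i\cdot b_i=p_i(s),\qquad c\cdot u_k=cu_k\quad(k\in S(c)).$$
All other products of letters vanish, and $\fm\cdot U'=0$. Thus $A_s$ is a local commutative algebra of dimension $30$.

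Let $G$ be the graph on the letters of $V$ in which the $v_k$ are pairwise adjacent, and $r\in\{x_j,y_j\}$ is adjacent to $v_k$ if and only if $k\notin S(r)$. There are no other edges, so $G$ has $23$ edges. Let $V'$ be the direct sum of $\K^2$ and a space with one basis vector $[r,l]=-[l,r]$ for each edge $\{r,l\}$. On $\fk_t=V\oplus V'$ we use these brackets together with
$$[x_j,y_j]=p_j(t).$$
All other brackets of letters vanish, and $V'$ is central. Thus $\fk_t$ is a two-step nilpotent Lie algebra of dimension $37$.

Let $\Pi$ be the group generated by the transpositions $(v_1\,v_2)$ and $(v_3\,v_4)$. The graph $G_0$ obtained from $G$ by deleting the edge $\{x_4,v_4\}$ is $\Pi$-invariant.

A \emph{word} is a sequence $(r;l_1,\dots,l_m)$ of distinct vertices of a graph. A \emph{move} interchanges the first entry of a word with an entry adjacent to it in the graph.

\begin{lemma}\label{lem:move}
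Suppose that the word $(r;l_1,\dots,l_m)$ contains two adjacent vertices $v,v'$ and that one of the following holds:
\begin{description}
\item[(i)] $r\in\{v,v'\}$;
\item[(ii)] $r$ is adjacent to $v$ and to $v'$;
\item[(iii)] $r$ is adjacent to some $l_k$ that is adjacent to $v$ and to $v'$.
\end{description}
Then a sequence of moves interchanges $v$ and $v'$ and leaves all other entries in place.
\end{lemma}

\begin{proof}
Case (i) is a single move. In case (ii) use
$$(r;v,v')\to(v;r,v')\to(v';r,v)\to(r;v',v).$$
In case (iii), interchange $r$ and $l_k$, apply (ii), and interchange them again.
\end{proof}

Put $T=(u_1\otimes v_1)\wedge\dots\wedge(u_4\otimes v_4)$, and let $\Omega$ be the linear form on $\fm\otimes\fk_t$ that is the determinant on $\K^2\otimes\K^2\subseteq U'\otimes V'$ and vanishes on all other basis tensors.

\begin{lemma}\label{lem:cocycle}
For each $t$ there is a $5$-cocycle $\omega$ on $A_t\otimes\fk_t$ with
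$$\omega(z\wedge T)=\Omega(z)\qquad\text{for all }z\in\K^2\otimes\K^2 .$$
\end{lemma}

\begin{proof}
We have $A_t\otimes\fk_t=\fk_t\ltimes\fn$ with $\fn=\fm\otimes\fk_t$. A $\fk_t$-invariant cocycle on $\fn$, extended by zero whenever an argument lies in $\fk_t$, is a cocycle on the semidirect product. So it suffices to construct $\omega$ on $\fn$.

For basis vectors $c$ of $\fm$ and $r$ of $\fk_t$, let $\langle c,r\rangle\in\fn^*$ be dual to $c\otimes r$. This form is closed unless $c\in U'$ and $r\in V'$. For $k\in S(c)$ and an edge $\{r,l\}$ we have
\begin{equation}\label{eq:dmove}
-d\langle cu_k,[r,l]\rangle=\langle c,r\rangle\wedge\langle u_k,l\rangle-\langle c,l\rangle\wedge\langle u_k,r\rangle .
\end{equation}
Moreover
$$-d\Omega=\sum_{i\ne j}\det(p_i,p_j)\big(\langle a_i,x_j\rangle\wedge\langle b_i,y_j\rangle-\langle a_i,y_j\rangle\wedge\langle b_i,x_j\rangle\big).$$
The terms with $i=j$ are absent because both algebras have the same parameter. Put
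$$\tau=\sum_{g\in\Pi}\sgn(g)\,\langle u_1,gv_1\rangle\wedge\dots\wedge\langle u_4,gv_4\rangle .$$

{\bf Step 1: a cocycle on $\fn$.} We claim that each monomial in $d\Omega$ has a factor $\langle c,r\rangle$ of one of the following two kinds:
\begin{description}
\item[(A)] $S(c)$ contains one of the pairs $\{1,2\}$, $\{3,4\}$, and $r$ is adjacent to both corresponding letters $v_k$;
\item[(B)] $S(c)=\{1,2,3\}$, and $r$ is adjacent to $v_3$ and $v_4$.
\end{description}
If $j=4$, take the factor containing $y_4$. If $i=4$, take the factor containing $a_4$. If $i,j\le3$, the multisets $\{S(a_i),S(b_i)\}$ and $\{S(x_j),S(y_j)\}$ differ. Some factor then has $S(c)\ne S(r)$, and it is of kind (A).

For such a factor, consider the monomials of $\langle c,r\rangle\wedge\tau$. To each of them attach the word $(r;(gv_k)_{k\in S(c)})$. By (\ref{eq:dmove}), a move changes the monomial by a coboundary. Lemma~\ref{lem:move}(ii) in case (A), and (iii) in case (B), shows that the monomials cancel in pairs modulo coboundaries. Only edges of $G_0$ are used.

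We therefore obtain a cocycle $\omega_0=\Omega\wedge\tau+\omega_1$ in which $\omega_1$ is a linear combination of terms
$$\langle f,[r,l]\rangle\wedge\langle f_1,l_1\rangle\wedge\dots\wedge\langle f_4,l_4\rangle .$$
Here $f=cu_k$, and $f_1,\dots,f_4$ are distinct letters of $U$ determined by $f$. The pair $\{r,l\}$ is an edge of $G_0$, and $r,l,l_1,\dots,l_4$ are the six letters $x_j,y_j,v_1,\dots,v_4$ for some $j$.

All these cochains are pulled back from $\fm\otimes(\fk_t/\K[x_4,v_4])$, on which $\Pi$ acts by automorphisms. The cochain $\Omega\wedge\tau$ transforms by the sign character. After averaging, we may assume that $\omega_0$ does too.

{\bf Step 2: invariance.} The subspace $V'$ acts trivially on $\fn$. For a cochain $\beta$, let $L\beta\in V^*\otimes\Lambda(\fn^*)$ be the map $V\ni v\mapsto v.\beta$. Then $L\omega_0$ is a linear combination of tensors
\begin{equation}\label{eq:word}
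r^*\otimes\langle f,p\rangle\wedge\langle f_1,l_1\rangle\wedge\dots\wedge\langle f_4,l_4\rangle .
\end{equation}
Now $f$ is any basis vector of $U'$, and it again determines $f_1,\dots,f_4$. The letters $p,r,l_1,\dots,l_4$ are $x_j,y_j,v_1,\dots,v_4$ in some order, and $\{p,r\}$ is either $\{x_j,y_j\}$ or an edge of $G_0$. To (\ref{eq:word}) we attach the word $(r;l_1,\dots,l_4)$.

If $r$ and $l_k$ are adjacent in $G$, then the cochain
\begin{equation}\label{eq:corr}
\langle f,p\rangle\wedge\langle f_1,l_1\rangle\wedge\dots\wedge\langle f_k,[r,l_k]\rangle\wedge\dots\wedge\langle f_4,l_4\rangle
\end{equation}
is a product of closed forms. Up to sign, $L$ maps it to the difference of the two tensors (\ref{eq:word}) related by the corresponding move. It thus suffices to show that $L\omega_0$ vanishes modulo moves in $G$.

Fix $f$, $j$ and $p$, and let $\Theta$ be the corresponding part of $L\omega_0$. We choose a letter $l\in\{v_1,\dots,v_4\}$ as follows.
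\begin{itemize}
\item If $p\in\{v_1,\dots,v_4\}$, let $l$ be the other element of the $\Pi$-orbit of $p$.
\item If $p\in\{x_j,y_j\}$, let $l$ be a neighbor in $G$ of the other one of these two letters. Such a neighbor exists because no set $S(\cdot)$ has four elements.
\end{itemize}
Let $g=(v\,v')$ be the generator of $\Pi$ that fixes $l$. It also fixes $p$, so that $g\Theta=-\Theta$.

In each word occurring in $\Theta$, the first letter $r$ is either some $v_k$, or it lies in $\{x_j,y_j\}$ and is adjacent to $l$. In the first case of the choice of $l$, this uses the $\Pi$-invariance of $G_0$. Lemma~\ref{lem:move} therefore applies and gives $g\Theta\equiv\Theta$ modulo moves. Hence $\Theta\equiv0$.

It follows that there is a linear combination $\omega_2$ of cochains (\ref{eq:corr}) for which $\omega=\omega_0+\omega_2$ is invariant. Each term of $\omega_1$ and $\omega_2$ has a factor that vanishes on $z$ and on $U\otimes V$. Hence $\omega(z\wedge T)=\Omega(z)\tau(T)=\Omega(z)$.
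\end{proof}

\begin{theorem}\label{thm:no}
Let $n\ge5$, let $\K^{n-5}$ denote an abelian Lie algebra, and put
$$h(s,t)=\dim H_n\big(A_s\otimes(\fk_t\times\K^{n-5})\big).$$
Then $h(s,t)$ is not a finite sum $\sum_if_i(s)g_i(t)$ for any functions $f_i,g_i\colon\K\to\mathbb R$. In particular, there is no K\"unneth formula in degree $n$, even for finite-dimensional local algebras $A$ and finite-dimensional two-step nilpotent Lie algebras $\fk$.
\end{theorem}

\begin{proof}
Fix $t$. The Lie algebras $A_s\otimes\fk_t$ have a common underlying vector space, and their boundary maps have the form $\partial_s=\partial_t+(s-t)\dot\partial$.

Consider the $6$-chains $\xi_i=(a_i\otimes x_i)\wedge(b_i\otimes y_i)\wedge T$. We have $u_ku_l=0$ for all $k,l$. If $a_iu_k\ne0$, then $[x_i,v_k]=0$, and likewise for $b_i$ and $y_i$. Hence
$$\partial_s\xi_i=\big(p_i(s)\otimes p_i(t)\big)\wedge T .$$
The tensors $p_i\otimes p_i$, $i\le3$, span $S^2(\K^2)$. So some chain $\xi=\xi_4+\sum_{i\le3}c_i\xi_i$ satisfies
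$$\partial_t\xi=0,\qquad\dot\partial\xi=\big((0,1)\otimes(1,t)\big)\wedge T .$$
The cocycle $\omega$ of Lemma~\ref{lem:cocycle} satisfies $\omega\circ\partial_t=0$ and $\omega(\dot\partial\xi)=-1$.

Let $r$ be the rank of $\partial_t\colon\Lambda^6\to\Lambda^5$. Take a non-zero $r\times r$ minor of $\partial_t$ and border it by $\omega$ and $\xi$. The resulting $(r+1)\times(r+1)$ minor of $\partial_s$ has a simple zero at $s=t$. Therefore $\partial_s\colon\Lambda^6\to\Lambda^5$ has rank greater than $r$ for all but finitely many $s$.

By semicontinuity of ranks, each function $s\mapsto\dim H_m(A_s\otimes\fk_t)$ is constant outside a finite set and is nowhere smaller than this constant. We have just shown that for $m=5$ it is strictly larger at $s=t$. Since
$$H_n\big(A_s\otimes(\fk_t\times\K^{n-5})\big)\cong\bigoplus_mH_m(A_s\otimes\fk_t)\otimes\Lambda^{n-m}(A_s\otimes\K^{n-5}),$$
and the exterior power is non-zero for $m=5$, the function $h(\cdot,t)$ is also constant outside a finite set and exceeds this constant at $s=t$.

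Suppose that $h$ were a finite sum as in the statement. The functions $h(\cdot,t)$, $t\in\K$, would then span a finite-dimensional space, so all of them would be constant outside one finite set. For $t$ outside that set, this contradicts the preceding paragraph.

Finally, a K\"unneth formula would give such a sum by taking dimensions. An infinite-dimensional factor can be replaced by zero here, since $h$ is finite and the factor is therefore only ever multiplied by zero.
\end{proof}

Since only dimensions are used, Theorem~\ref{thm:no} also excludes finite filtrations of $H_n(A\otimes\fk)$ with quotients $F_i(A)\otimes G_i(\fk)$, whether natural or not. Together with (\ref{eq:H2}) and Theorem~\ref{thm:main}, it leaves one degree undecided.

\begin{problem}\label{prob}
Is there a K\"unneth formula in degree $4$? By Theorem~\ref{thm:red}, this concerns the functors $P_\lambda$ with $|\lambda|\le5$. Putcha's theorem \cite{Pu} suggests a negative answer. For a proof along the lines of this section, one would have to realize a matching pair of one-parameter families in that range by a commutative algebra and by a Lie algebra.
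\end{problem}

\begin{thebibliography}{Zu05}

\bibitem[BO]{BO} G.~M. Benkart and J.~M. Osborn, \emph{Flexible Lie-admissible algebras}, J. Algebra {\bf71} (1981), 11--31.

\bibitem[Ca]{Ca} J.-L. Cathelineau, \emph{Homologie de degr\'e trois d'alg\`ebres de Lie simples d\'eploy\'ees \'etendues \`a une alg\`ebre commutative}, Enseign. Math. {\bf33} (1987), 159--173.

\bibitem[Co]{Co} Y. Cornulier, \emph{On the Koszul map of Lie algebras}, Forum Math. {\bf28} (2016), 101--128; arXiv:1403.3895.

\bibitem[Cr]{Cr} M. Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.

\bibitem[DK]{DK} C. Defant and N. Kravitz, \emph{Friends and strangers walking on graphs}, Combin. Theory {\bf1} (2021).

\bibitem[Ga]{Ga} P. Gabriel, \emph{Unzerlegbare Darstellungen I}, Manuscripta Math. {\bf6} (1972), 71--103.

\bibitem[Ha]{Ha} A. Haddi, \emph{Homologie des alg\`ebres de Lie \'etendues \`a une alg\`ebre commutative}, Comm. Algebra {\bf20} (1992), 1145--1166.

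\bibitem[Ka]{Ka} C. Kassel, \emph{L'homologie cyclique des alg\`ebres enveloppantes}, Invent. Math. {\bf91} (1988), 221--251.

\bibitem[KL]{KL} C. Kassel and J.-L. Loday, \emph{Extensions centrales d'alg\`ebres de Lie}, Ann. Inst. Fourier {\bf32}:4 (1982), 119--142.

\bibitem[NW]{NW} K.-H. Neeb and F. Wagemann, \emph{The second cohomology of current algebras of general Lie algebras}, Canad. J. Math. {\bf60} (2008), 892--922; arXiv:math/0511260.

\bibitem[Pi]{Pi} T. Pirashvili, \emph{On Leibniz homology}, Ann. Inst. Fourier {\bf44} (1994), 401--411.

\bibitem[Po]{Po} G. Powell, \emph{Functors on the category of finite sets revisited}, arXiv:2407.11623.

\bibitem[Pu]{Pu} M.~S. Putcha, \emph{Complex representations of finite monoids II. Highest weight categories and quivers}, J. Algebra {\bf205} (1998), 53--76.

\bibitem[Ri]{Ri} C.~M. Ringel, \emph{The representation type of the full transformation semigroup $T_4$}, Semigroup Forum {\bf61} (2000), 429--434.

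\bibitem[RT]{RT} C.~M. Ringel and H. Tachikawa, \emph{QF-3 rings}, J. Reine Angew. Math. {\bf272} (1975), 49--72.

\bibitem[Wi]{Wi} R.~M. Wilson, \emph{Graph puzzles, homotopy, and the alternating group}, J. Combin. Theory Ser. B {\bf16} (1974), 86--96.

\bibitem[WG]{WG} J.~D. Wiltshire-Gordon, \emph{Uniformly presented vector spaces}, arXiv:1406.0786.

\bibitem[Zu94]{Zu94} P. Zusmanovich, \emph{The second homology group of current Lie algebras}, Ast\'erisque {\bf226} (1994), 435--452.

\bibitem[Zu05]{Zu05} P. Zusmanovich, \emph{Low-dimensional cohomology of current Lie algebras and analogs of the Riemann tensor for loop manifolds}, Linear Algebra Appl. {\bf407} (2005), 71--104; arXiv:math/0302334.

\end{thebibliography}

\end{document}
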